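\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fe}{\mathcal{F}_e}
\newcommand{\Fes}{\mathcal{F}_e^*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}^2}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title[SVI solutions with arbitrary diffusivity]{SVI solutions to stochastic nonlinear diffusion equations with arbitrary monotone diffusivity}
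\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ generate a transient Dirichlet form on a $\sigma$-finite measure space, with extended Dirichlet space $\Fe$. We prove that $dX\in L\beta(X)dt+B(t,X)dW$ is well posed in $\Fes$, in the sense of stochastic variational inequalities (SVI), for every maximal monotone graph $\beta$ with $0\in\beta(0)$ and $D(\beta)\neq\{0\}$, and for every $B$ that is Lipschitz in $\Fes$. No ultraboundedness, growth, coercivity or spatial regularity of the noise is assumed. In particular, the uniqueness theorem of Gess, R\"ockner and Wu holds without ultraboundedness. If $\beta$ is everywhere defined and onto, the SVI solution is a strong solution for every initial value in $\Fes$. These results rest on a well-posedness theorem for stochastic gradient flows of general convex, lower semicontinuous functionals on a Hilbert space.
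\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variational inequality characterizes an evolution by comparing it with test functions, and so it remains meaningful when the drift cannot be evaluated along the solution. This point of view goes back to Lions--Stampacchia \cite{LS} and Brezis \cite{Br72}. It was carried over to stochastic equations by R\u{a}\c{s}canu \cite{Ra81} and Bensoussan--R\u{a}\c{s}canu \cite{BeR}. The model problem is
\begin{equation}\label{abs}
dX_t\in-\partial\varphi(X_t)dt+f(t,X_t)dt+B(t,X_t)dW_t,\qquad X_0=x_0,
\end{equation}
where $\varphi$ is a convex, lower semicontinuous (l.s.c.) functional on a Hilbert space $H$, and $f$, $B$ are Lipschitz. Our main interest is the nonlinear diffusion equation
\begin{equation}\label{eq}
dX_t\in L\beta(X_t)dt+B(t,X_t)dW_t\ \text{ in }[0,T]\times E,\qquad X_0=x_0\in\Fes .
\end{equation}
Here $L$ generates a symmetric sub-Markovian semigroup $\{P_t\}$ on $L^2(E,\mu)$ with transient Dirichlet form, $\Fes$ is the dual of the extended Dirichlet space, and $\beta=\partial\psi$ is a maximal monotone graph. Formally, \eqref{eq} is \eqref{abs} with $H=\Fes$, $f=0$ and $\varphi(v)=\int\psi(v)d\mu$. For the Dirichlet Laplacian, $\Fes=H^{-1}$, and \eqref{eq} contains the porous media and fast diffusion equations and models of self-organized criticality.

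Gess, R\"ockner and Wu \cite[Theorem 3.6]{GRW} constructed SVI solutions to \eqref{eq} when $\mu$ is finite, $\psi$ is superlinear and of at most quadratic growth, and $B$ is Lipschitz in a family of dual norms and has linear growth in $L^2(\mu)$. They proved uniqueness if, in addition, the semigroup is ultrabounded:
\begin{equation}\label{ultra}
\|P_t\|_{L^1(\mu)\to L^2(\mu)}<\infty\qquad\text{for all }t>0 .
\end{equation}
We prove the following.
\begin{enumerate}
\item Equation \eqref{eq} has a unique SVI solution for $\sigma$-finite $\mu$, for every $\beta$ with $0\in\beta(0)$ and $D(\beta)\ne\{0\}$, and for every $B$ that is Lipschitz in $\Fes$ (Theorem \ref{main}). As in \cite{GT}, the test processes may have any diffusion coefficient.
\item With the smaller class of test processes used in \cite{GRW}, uniqueness holds without \eqref{ultra} and without superlinearity (Theorem \ref{restricted}). For that class, neither the quadratic growth of $\psi$ nor the $L^2(\mu)$-bound on $B$ can be dropped (Example \ref{counter}). So a larger class is needed in (1).
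\item If $D(\beta)=R(\beta)=\R$, the SVI solution is a strong solution for every $x_0\in\Fes$ (Theorem \ref{strongthm}). This applies to all solutions given by \cite[Theorem 3.6]{GRW}.
\item Equation \eqref{abs} has a unique continuous SVI solution for every proper, convex, l.s.c.\ $\varphi$ whose domain lies in no closed hyperplane (Theorem \ref{absthm}). The last condition amounts to choosing the right state space (Remark \ref{hull}).
\end{enumerate}

Let us describe the closest earlier work. On Euclidean domains, uniqueness of SVI solutions was proved for particular energies in \cite{BR,GR,GT,N}, with noise that preserves a smaller space. For general $\varphi$, Gess and T\"olle \cite[Section 2]{GT} obtained SVI solutions as weak limits, and treated uniqueness and continuity in time in examples. R\u{a}\c{s}canu \cite{Ra96} constructed generalized solutions, defined as limits of approximations, and proved convergence of the penalization. His hypotheses hold if $\varphi$ is bounded on a translate of a ball of a densely embedded Banach space. We observe that a finite-dimensional version of this condition is automatic. The existence part of (4) is therefore close to \cite{Ra96}, and the main point is that the variational inequality alone determines the solution.

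Strong solutions to \eqref{eq} were obtained in \cite{RRW} for continuous $\beta$ under $\Delta_2$-type conditions. In \cite{RWX} they were obtained for multi-valued $\beta$ of polynomial growth, with regular data and a square field operator. For the Laplacian on a smooth bounded domain in $\R^d$, Barbu, Da Prato and R\"ockner \cite{BDR} proved existence and uniqueness of weakly continuous strong solutions when $D(\beta)=R(\beta)=\R$. They assume $\limsup_{|r|\to\infty}\psi(-r)/\psi(r)<\infty$ and noise in $D((-\Delta)^\gamma)$ with $\gamma>d/2$. Theorem \ref{strongthm} needs neither assumption and gives continuous paths. Its uniqueness statement, however, concerns only strong solutions that satisfy the energy inequality.

To prove uniqueness, we test the inequalities for two solutions with a time regularization of their midpoint. This device is classical for deterministic inequalities \cite{Br72}, and it was used for backward stochastic ones by Maticiuc and R\u{a}\c{s}canu \cite{MR}. For forward equations, the regularization contains a stochastic convolution on which $\varphi$ may be infinite. We project that term onto a finite-dimensional space, stop it while it is small, and absorb it by a convex combination with a suitable point of the domain (Proposition \ref{key}). The same construction gives existence.

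Section \ref{prelim} fixes the setting. Section \ref{results} states and proves the theorems, and Section \ref{appl} gives examples. Appendix \ref{app} contains the convex analysis and the results needed to compare notions of solutions.

\section{Preliminaries and notations}\label{prelim}

\subsection{Dirichlet spaces}\label{dir}
Let $(E,\mathcal B,\mu)$ be a $\sigma$-finite measure space with $L^2(\mu)$ separable, and write $|\cdot|_p$ for the norm of $L^p=L^p(\mu)$. Let $\{P_t\}$ be a strongly continuous symmetric sub-Markovian semigroup on $L^2$, with generator $L$ and Dirichlet form $(\cE,D(\cE))$. We assume transience:

\medskip
\textbf{(T)} There is $g\in L^1$ with $0<g\le1$ such that $\int|u|g\,d\mu\le\cE(u,u)^{1/2}$ for all $u\in D(\cE)$.
\medskip

We use the following standard facts; see \cite[Sections 1.4, 1.5]{FOT} and \cite[Theorem 1.4.1]{Da}.
\begin{itemize}
\item The completion $\Fe$ of $D(\cE)$ under $\cE^{1/2}$ is a Hilbert space continuously embedded in $L^1(g\mu)$, and $\Fe\cap L^2=D(\cE)$.
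\item If $u\in\Fe$, then $|u|\in\Fe$ and $\cE(|u|,|u|)\le\cE(u,u)$.
\item The space $\cC:=D(\cE)\cap L^1\cap L^\infty$ is dense in $D(\cE)$ for the form norm, and hence in $\Fe$.
\item $P_t$ extends to a positivity preserving contraction on every $L^p$, strongly continuous on $L^1$. It maps $L^1\cap L^\infty$ into $\cC$.
\end{itemize}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $\Fes$, and $v(u)$ for the value of $v\in\Fes$ at $u\in\Fe$. The map $\bar Lu:=-\cE(u,\cdot)$ is an isometry of $\Fe$ onto $\Fes$, and
\begin{equation}\label{riesz}
\la v,\bar Lu\ra=-v(u).
\end{equation}

We say that $v\in\Fes$ \emph{is a function} if there is $\tilde v\in L^1+L^\infty$ with $v(u)=\int\tilde vu\,d\mu$ for all $u\in\cC$. For $k\in L^1\cap L^\infty$ we have $P_tk\to k$ in $L^1$ and $|P_tk|_\infty\le|k|_\infty$, so
\begin{equation}\label{recover}
\int\tilde vk\,d\mu=\lim_{t\downarrow0}v(P_tk).
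\end{equation}
Thus $\tilde v$ and $v$ determine each other, and we identify them. By (T), the space $\cG:=\{gk:k\in L^\infty\}$ is contained in $\Fes$, and its elements act by integration on all of $\Fe$. The functions $g1_A$, $A\in\mathcal B$, span a dense subspace of $\Fes$, because only $u=0$ is annihilated by all of them.

By the spectral theorem, $-L$ is unitarily equivalent to multiplication by a function $a$ on some $L^2(\nu)$, and $a>0$ by (T). This identifies $\Fe$ with $L^2(a\nu)$ and $\Fes$ with $L^2(a^{-1}\nu)$. It identifies
\[
S:=\Fes\cap L^2(\mu),\qquad \|v\|_S^2:=\|v\|^2+|v|_2^2,
\]
with $L^2((1+a^{-1})\nu)$, so $S$ is dense in $\Fes$. Put $|v|_2:=\infty$ for $v\in\Fes\setminus S$. The semigroup acts on $\Fes$ as multiplication by $e^{-ta}$, and $(P_tv)(u)=v(P_tu)$. The form $q_t(v,w):=t^{-1}\la v,w-P_tw\ra$ is bounded, symmetric and non-negative on $\Fes$. Since $(1-e^{-ta})/(ta)\uparrow1$,
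\begin{equation}\label{qt}
q_t(v,v)\uparrow|v|_2^2\quad\text{as }t\downarrow0,\qquad v\in\Fes.
\end{equation}
In particular, $|\cdot|_2$ is l.s.c.\ on $\Fes$.

\subsection{Some known results}
Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, defined on $(\Omega,\mathscr F,\PP)$ with a normal filtration $(\mathscr F_t)$. Let $(H,\la\cdot,\cdot\ra,\|\cdot\|)$ be a separable Hilbert space; for \eqref{eq} we take $H=\Fes$. We write $\HS:=L_2(U,H)$ for the Hilbert--Schmidt operators. We denote by $\cX$ the adapted processes in $L^2(\Omega;C([0,T];H))$, and by $\cL(H)$ the progressively measurable processes in $L^2([0,T]\times\Omega;H)$; similarly for other target spaces. The time variable is often omitted under integrals, and constants $C$ may change from line to line.

The first lemma is the usual consequence of the Burkholder--Davis--Gundy and Young inequalities.

\begin{lemma}\label{bdg}
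Let $D\in\cX$, $\gamma\in\cL(H)$ and $\Gamma\in\cL(\HS)$. Then $\int_0^\cdot\la D,\Gamma dW\ra$ is a martingale. If $\zeta\ge0$ is a random variable and, a.s.\ for all $t$,
\[
\|D_t\|^2\le\zeta+2\int_0^t\la\gamma,D\ra ds+\int_0^t\|\Gamma\|_\HS^2ds+2\int_0^t\la D,\Gamma dW\ra,
\]
then $\EE\sup_{s\le t}\|D_s\|^2\le C\big(\EE\zeta+\EE\int_0^t(\|\gamma\|^2+\|\Gamma\|_\HS^2)ds\big)$, with $C$ depending only on $T$.
\end{lemma}

We call $j:\R\to[0,\infty]$ \emph{superlinear} if $j(r)/|r|\to\infty$ as $|r|\to\infty$. The next lemma combines the theorems of de la Vall\'ee Poussin and Dunford--Pettis with the lemmas of Fatou and Mazur.

\begin{lemma}\label{dp}
Let $m$ be a $\sigma$-finite measure, let $0<\rho\le1$ be $m$-integrable, and let $j:\R\to[0,\infty]$ be convex, l.s.c.\ and superlinear. If $\sup_n\int j(w_n)dm<\infty$, then a subsequence converges weakly in $L^1(\rho m)$ to some $w$. Along it, $\int_Aj(w)dm\le\liminf\int_Aj(w_n)dm$ for every measurable $A$.
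\end{lemma}

\section{Assumptions and main results}\label{results}

Our standing assumptions for \eqref{eq} are (T) and the following two.

\medskip
\textbf{(A1)} $\beta=\partial\psi$, where $\psi:\R\to[0,\infty]$ is convex and l.s.c., $\psi(0)=0$, and $\psi(r_0)<\infty$ for some $r_0\ne0$.

\medskip
\textbf{(A2)} The map $B:[0,T]\times H\times\Omega\to\HS$ satisfies $B(\cdot,v)\in\cL(\HS)$ for every $v\in H$, and $\|B(t,v)-B(t,w)\|_\HS^2\le C_1\|v-w\|^2$ with a constant $C_1$.
\medskip

The graphs in (A1) are exactly the maximal monotone graphs with $0\in\beta(0)$ and $D(\beta)\neq\{0\}$. Let $\psi^*$ be the convex conjugate, so that $\psi^*\ge0=\psi^*(0)$. Recall that $D(\beta)=\R$ if and only if $\psi$ is finite, in which case $\psi^*$ is superlinear. Likewise, $R(\beta)=\R$ if and only if $\psi$ is superlinear. Two further conditions are used only where stated.

\medskip
\textbf{(Q)} There is $c>0$ such that $\psi(r)\le c\,(r^2+1_{\{\mu(E)<\infty\}})$ for all $r\in\R$.

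\medskip
\textbf{(N)} There is $C_2>0$ such that $\|B(t,v)\|^2_{L_2(U,L^2(\mu))}\le C_2(1+|v|_2^2)$ for all $v\in S$.
\medskip

We define the energy by duality:
\begin{equation}\label{energy}
\varphi(v):=\sup_{u\in\Fe}\{v(u)-I(u)\},\quad v\in\Fes,\qquad\text{where } I(u):=\int_E\psi^*(u)\,d\mu .
\end{equation}
By Propositions \ref{en1} and \ref{en2}, $\varphi(v)=\int\psi(v)d\mu$ whenever $v$ is a function, and $\varphi$ is the l.s.c.\ envelope of this integral restricted to $S$.

\begin{remark}\label{compare}
Suppose that $\mu(E)<\infty$ and that (H1)--(H4) of \cite{GRW} hold. Then (A1) and (Q) hold and $\psi$ is superlinear. By Proposition \ref{en2}(iii), $\varphi=\infty$ outside $L^1\cap\Fes$, so \eqref{energy} is the energy used in \cite{GRW}.

In \cite{GRW}, $B$ is given on $K:=L^1\cap L^\infty\cap\Fes$, where it satisfies the bounds in (A2) and (N); see \cite[Remark 3.1]{GRW}. The operator $1-P_n$ is bounded from $L^2$ to $S$, maps $L^1\cap L^\infty$ into $K$, and tends strongly to the identity on $S$ as $n\to\infty$. Hence $K$ is dense in $S$ and in $\Fes$. The Lipschitz extension of $B$ satisfies (A2), and it satisfies (N) because $|\cdot|_2$ is l.s.c.
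\end{remark}

A \emph{test process} is a process
\[
Z_t=Z_0+\int_0^tG\,ds+\int_0^tF\,dW
\]
with $Z_0\in L^2(\Omega,\mathscr F_0;H)$, $G\in\cL(H)$ and $F\in\cL(\HS)$. Throughout, initial values belong to $L^2(\Omega,\mathscr F_0;H)$, and $D(\varphi):=\{\varphi<\infty\}$.

\begin{definition}\label{svi}
(a) A process $X\in\cX$ is an \emph{SVI solution} to \eqref{abs} if $\varphi(X)\in L^1([0,T]\times\Omega)$ and, for every test process $Z$ and every $t\in[0,T]$,
\begin{equation}\label{SVI}
\begin{split}
\EE\|X_t-Z_t\|^2&+2\EE\int_0^t\varphi(X)ds\le\EE\|x_0-Z_0\|^2+2\EE\int_0^t\varphi(Z)ds\\
&+2\EE\int_0^t\la f(X)-G,X-Z\ra ds+\EE\int_0^t\|B(X)-F\|_\HS^2ds .
\end{split}
\end{equation}
For \eqref{eq} we take $H=\Fes$, $f=0$ and $\varphi$ from \eqref{energy}.

(b) A \emph{restricted SVI solution} to \eqref{eq} is defined in the same way, with two changes. Only test processes with $F=B(\cdot,Z)$ and $Z\in L^2([0,T]\times\Omega;L^2(\mu))$ are used. The last term of \eqref{SVI} is replaced by $C\,\EE\int_0^t\|X-Z\|^2ds$, for some $C$ independent of $Z$.
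\end{definition}

Part (b) is the notion of \cite[Definition 3.5]{GRW}. By (A2), every SVI solution is a restricted SVI solution.

\begin{theorem}\label{main}
Assume {\rm(T)}, {\rm(A1)} and {\rm(A2)}. Then \eqref{eq} has an SVI solution if and only if $x_0\in\overline{D(\varphi)}$ a.s. If $\psi$ is finite, then $\overline{D(\varphi)}=\Fes$. The solution is unique, and the solutions $X,Y$ starting from $x_0,y_0$ satisfy
\begin{equation}\label{lip}
\EE\sup_{t\le T}\|X_t-Y_t\|^2\le C\,\EE\|x_0-y_0\|^2,
\end{equation}
where $C$ depends only on $T$ and $C_1$.
\end{theorem}

\begin{theorem}\label{restricted}
Assume {\rm(T)}, {\rm(A1)}, {\rm(A2)}, {\rm(Q)} and {\rm(N)}. Then, for every $x_0$, the SVI solution is the only restricted SVI solution to \eqref{eq}. In particular, \cite[Theorem 3.6]{GRW} holds without \eqref{ultra}.
\end{theorem}

Suppose that $X\in\cX$ is a function for $dt\otimes\PP$-a.e.\ $(t,\omega)$. By \eqref{recover} and Pettis' theorem, $X$ is then measurable with values in $L^1(g\mu)$. We regard it as a measurable function on $Q_T$, where $Q_t:=[0,t]\times\Omega\times E$ carries the measure $m:=dt\otimes\PP\otimes\mu$.

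\begin{definition}\label{strong}
Let $\psi$ be finite. A process $X\in\cX$ is a \emph{strong solution} to \eqref{eq} if it is a function $dt\otimes\PP$-a.e.\ and there is a measurable $\eta$ on $Q_T$ with $\eta\in\beta(X)$ $m$-a.e.\ and $\eta X\in L^1(m)$ such that, a.s., $\int_0^\cdot\eta\,ds\in C([0,T];\Fe)$ and
\begin{equation}\label{strongeq}
X_t=x_0+\bar L\int_0^t\eta\,ds+\int_0^tB(X)dW,\qquad t\in[0,T].
\end{equation}
\end{definition}

Here $\eta X=\psi(X)+\psi^*(\eta)$ and $|\eta|\le\psi^*(\eta)+\psi(1)+\psi(-1)$. Hence $g\eta\in L^1(m)$, and $\int_0^t\eta\,ds$ is defined in $L^1(g\mu)$.

\begin{theorem}\label{strongthm}
Assume {\rm(T)}, {\rm(A1)}, {\rm(A2)}, $D(\beta)=\R$, and one of the following:
\begin{enumerate}
\item[(a)] $R(\beta)=\R$;
\item[(b)] {\rm(N)} holds and $\EE|x_0|_2^2<\infty$.
\end{enumerate}
Then the SVI solution to \eqref{eq} is a strong solution, and for all $t\in[0,T]$,
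\begin{equation}\label{enid}
\EE\|X_t\|^2+2\int_{Q_t}\eta X\,dm=\EE\|x_0\|^2+\EE\int_0^t\|B(X)\|_\HS^2ds .
\end{equation}
It is the only strong solution that satisfies \eqref{enid} with ``$\le$'' for all $t$.
\end{theorem}

We deduce these results from a theorem on \eqref{abs}. Let $\varphi_\lambda$ and $J_\lambda$, $\lambda\in(0,1]$, be the Moreau envelope and the resolvent of $\varphi$ on $H$ (Appendix \ref{my}). The equation
\begin{equation}\label{yos}
dX_t^\lambda=-\nabla\varphi_\lambda(X_t^\lambda)dt+f(t,X_t^\lambda)dt+B(t,X_t^\lambda)dW_t,\qquad X_0^\lambda=x_0,
\end{equation}
has Lipschitz coefficients, and hence a unique solution $X^\lambda\in\cX$.

\begin{theorem}\label{absthm}
Let $\varphi:H\to(-\infty,\infty]$ be proper, convex and l.s.c., and let the affine hull of $D(\varphi)$ be dense in $H$. Let $B$ satisfy {\rm(A2)}, and let $f$ satisfy {\rm(A2)} with $H$ in place of $\HS$. Then \eqref{abs} has an SVI solution $X$ if and only if $x_0\in\overline{D(\varphi)}$ a.s. It is unique, and \eqref{lip} holds. If $\varphi\ge0=\varphi(0)$, then $X^\lambda\to X$ in $\cX$ as $\lambda\downarrow0$.
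\end{theorem}

\begin{remark}\label{hull}
If the closed affine hull of $D(\varphi)$ is $x_*+H_0$ with $H_0\neq H$, then every set $\partial\varphi(v)$ is invariant under translation by $H_0^\perp$. It is then natural to read \eqref{abs} as an equation for $X-x_*$ in $H_0$, with $f$ and $B$ projected onto $H_0$. Theorem \ref{absthm} applies to that equation.
\end{remark}

The next proposition is the core of the proof. It produces test processes close to a given process of finite energy, with a diffusion coefficient that can be prescribed independently.

\begin{proposition}\label{key}
Let $\varphi$ be as in Theorem \ref{absthm}, with $\varphi\ge0=\varphi(0)$. Let $x_0\in\overline{D(\varphi)}$ a.s., let $\Sigma\in\cL(\HS)$, and let $V\in\cL(H)$ satisfy $\EE\int_0^T\varphi(V)ds<\infty$. Then there are test processes $Z^n$, with coefficients $G^n,F^n$ and with $\EE\int_0^T\varphi(Z^n)ds<\infty$, such that
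\begin{equation}\label{keyconv}
Z_0^n\to x_0\text{ in }L^2(\Omega;H),\qquad Z^n\to V\text{ in }\cL(H),\qquad F^n\to\Sigma\text{ in }\cL(\HS),
\end{equation}
and $\EE R_n\to0$, where
\[
R_n:=\sup_{t\in[0,T]}\int_0^t\big(\varphi(Z^n)-\varphi(V)-\la G^n,V-Z^n\ra\big)ds\ \ge0 .
\]
\end{proposition}

\begin{proof}
\textbf{(An interior point)} Choose $d_k\in D(\varphi)$, $k\ge1$, with dense linear span. Let $H_n$ be the span of $d_1,\dots,d_n$, and let $\Pi_n$ be the orthogonal projection onto $H_n$. Choose $\alpha_k>0$ with $\sum_k\alpha_k(1+\|d_k\|+\varphi(d_k))\le\frac12$, and set $z:=\sum_k\alpha_kd_k$.

If $|t_k|\le\alpha_k$ for $k\le n$, then $z+\sum_{k\le n}t_kd_k=\sum_kc_kd_k$ with $0\le c_k\le2\alpha_k$, so $\sum_kc_k\le1$. By convexity, lower semicontinuity and $\varphi(0)=0$, the value of $\varphi$ at this point is at most $\sum_kc_k\varphi(d_k)\le1$. A linear map of $\R^n$ onto $H_n$ is open. Hence there is $r_n>0$ such that
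\begin{equation}\label{ball}
\varphi(z+h)\le1\qquad\text{for all }h\in H_n\text{ with }\|h\|\le r_n .
\end{equation}

\textbf{(Construction)} Put $\xi_n:=J_{1/n}x_0$ and $\Sigma^n:=1_{\{\|\Sigma\|_\HS^2\le n\}}\Pi_n\Sigma$. By Appendix \ref{my} and dominated convergence, $\EE\varphi(\xi_n)<\infty$, $\xi_n\to x_0$ in $L^2(\Omega;H)$, and $\Sigma^n\to\Sigma$ in $\cL(\HS)$.

Fix $n$, and let $\delta:=1/n$ and $M:=\int_0^\cdot\Sigma^ndW$. For $\eps>0$ consider the $H_n$-valued process
\[
N_t^\eps:=\int_0^te^{-(t-s)/\eps}dM_s=e^{-t/\eps}M_t+\frac1\eps\int_0^te^{-(t-s)/\eps}(M_t-M_s)ds .
\]
The paths of $M$ are uniformly continuous and $M_0=0$, so $\sup_t\|N_t^\eps\|\to0$ a.s.\ as $\eps\downarrow0$. Let
\[
\tau_\eps:=T\wedge\inf\{t:\|N_t^\eps\|\ge\delta r_n\},\qquad\Sigma^{n,\eps}:=1_{[0,\tau_\eps]}\Sigma^n .
\]
Almost surely $\tau_\eps=T$ for all small $\eps$, so $\Sigma^{n,\eps}\to\Sigma^n$ in $\cL(\HS)$. Let $Y\in\cX$ solve the linear equation
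\begin{equation}\label{Y}
dY=\eps^{-1}(V-Y)dt+\Sigma^{n,\eps}dW,\qquad Y_0=\xi_n .
\end{equation}
Then $Y=V^\eps+\widetilde N$, where
\[
V_t^\eps:=e^{-t/\eps}\xi_n+\frac1\eps\int_0^te^{-(t-s)/\eps}V_sds,\qquad
\widetilde N_t:=e^{-(t-\tau_\eps)^+/\eps}N^\eps_{t\wedge\tau_\eps}.
\]
We have $\widetilde N_t\in H_n$ and $\|\widetilde N_t\|\le\delta r_n$. As $\eps\downarrow0$, $V^\eps\to V$ and $\widetilde N\to0$ in $\cL(H)$. Fix $\eps=\eps_n$ so small that
\begin{equation}\label{choice}
\eps\,\EE\varphi(\xi_n)+\EE\int_0^T\big(\|Y-V\|^2+\|\Sigma^{n,\eps}-\Sigma^n\|_\HS^2\big)ds\le\delta .
\end{equation}
Define
\[
Z^n:=(1-\delta)Y+\delta z,\qquad G^n:=(1-\delta)\eps^{-1}(V-Y),\qquad F^n:=(1-\delta)\Sigma^{n,\eps}.
\]
These are test processes, and they satisfy \eqref{keyconv}.

\textbf{(Energy)} Write $Z^n=(1-\delta)V^\eps+\delta\big(z+\frac{1-\delta}{\delta}\widetilde N\big)$. By \eqref{ball}, $\varphi(Z^n)\le\varphi(V^\eps)+\delta$. The weights in the definition of $V_t^\eps$ have total mass one, so Jensen's inequality and Fubini's theorem give
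\begin{equation}\label{jensen}
\int_0^t\varphi(V^\eps)ds\le\eps\varphi(\xi_n)+\int_0^t\varphi(V)ds,\qquad t\in[0,T].
\end{equation}
Hence $\int_0^t(\varphi(Z^n)-\varphi(V))ds\le\eps\varphi(\xi_n)+\delta T$ for all $t$.

\textbf{(Drift)} Since $V-Z^n=(V-Y)+\delta(Y-z)$,
\[
-\la G^n,V-Z^n\ra\le-\delta(1-\delta)\eps^{-1}\la V-Y,Y-z\ra .
\]
It\^o's formula for $\|Y-z\|^2$ and \eqref{Y} give
\[
-\frac2\eps\int_0^t\la V-Y,Y-z\ra ds\le\|\xi_n-z\|^2+\int_0^T\|\Sigma\|_\HS^2ds+2\int_0^t\la Y-z,\Sigma^{n,\eps}dW\ra .
\]
By Doob's inequality and \eqref{choice}, the supremum over $t$ of the stochastic integral has expectation at most $2\big(n\,\EE\int_0^T\|Y-z\|^2ds\big)^{1/2}\le C\sqrt n$, with $C$ independent of $n$. Altogether,
\[
\EE R_n\le\frac{1+T}{n}+\frac{C(1+\sqrt n)}{n}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{absthm}]
Choose $x_*$ and $y_*\in\partial\varphi(x_*)$. Replace $\varphi$ by $\varphi(x_*+\cdot)-\varphi(x_*)-\la y_*,\cdot\ra$, $f$ by $f(x_*+\cdot)-y_*$, $B$ by $B(x_*+\cdot)$, and subtract $x_*$ from $x_0$, $X$ and $Z$. This leaves \eqref{SVI} unchanged. So we may assume $\varphi\ge0=\varphi(0)$.

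If $X$ is an SVI solution, then \eqref{SVI} with $t=0$ and $Z\equiv x_0$ gives $X_0=x_0$. Since $X$ is continuous and lies in $D(\varphi)$ a.e., it follows that $x_0\in\overline{D(\varphi)}$ a.s. We assume this from now on.

\textbf{(Uniqueness)} Let $X,Y$ be SVI solutions starting from $x_0$. Apply Proposition \ref{key} with $V=\frac12(X+Y)$ and $\Sigma=\frac12(B(X)+B(Y))$, and add the inequalities \eqref{SVI} for $X$ and $Y$ with $Z=Z^n$. Since $\varphi(X)+\varphi(Y)\ge2\varphi(V)$ and $\|X-Z^n\|^2+\|Y-Z^n\|^2\ge\frac12\|X-Y\|^2$, we get
\begin{align*}
\tfrac12\EE\|X_t-Y_t\|^2\le{}&2\EE\|x_0-Z_0^n\|^2+4\EE R_n\\
&+2\EE\int_0^t\big(\la f(X),X-Z^n\ra+\la f(Y),Y-Z^n\ra\big)ds\\
&+\EE\int_0^t\big(\|B(X)-F^n\|_\HS^2+\|B(Y)-F^n\|_\HS^2\big)ds .
\end{align*}
Letting $n\to\infty$ yields
\[
\EE\|X_t-Y_t\|^2\le\EE\int_0^t\big(2\la f(X)-f(Y),X-Y\ra+\|B(X)-B(Y)\|_\HS^2\big)ds,
\]
and $X=Y$ by Gronwall's lemma.

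\textbf{(Convergence)} Suppose first that $f(t,v)=\gamma_t$ and $B(t,v)=\Sigma_t$ do not depend on $v$. For every test process $Z$, It\^o's formula and \eqref{sub} give
\begin{equation}\label{path}
\begin{split}
\|X_t^\lambda-Z_t\|^2&+2\int_0^t\varphi_\lambda(X^\lambda)ds\\
\le{}&\|x_0-Z_0\|^2+2\int_0^t\big(\varphi(Z)+\la\gamma-G,X^\lambda-Z\ra\big)ds\\
&+\int_0^t\|\Sigma-F\|_\HS^2ds+2\int_0^t\la X^\lambda-Z,(\Sigma-F)dW\ra .
\end{split}
\end{equation}
Taking $Z=0$ and using Lemma \ref{bdg}, we see that $X^\lambda$ is bounded in $\cX$ and that $\EE\int_0^T\varphi_\lambda(X^\lambda)ds$ is bounded. So every sequence $\lambda_k\to0$ has a subsequence along which $X^k:=X^{\lambda_k}$ converges weakly in $\cL(H)$ to some $V$. By Lemma \ref{mosco}(i), $\EE\int_0^T\varphi(V)ds<\infty$.

Let $Z^n$ be given by Proposition \ref{key} for $x_0$, $\Sigma$ and $V$. Set
\begin{align*}
\zeta_n&:=\|x_0-Z_0^n\|^2+2R_n+2\int_0^T|\la\gamma,V-Z^n\ra|ds,\\
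\theta^{k,n}&:=\varphi(V)-\varphi_{\lambda_k}(X^k)+\la\gamma-G^n,X^k-V\ra .
\end{align*}
Then $\kappa_n:=\EE\zeta_n+\EE\int_0^T\|\Sigma-F^n\|_\HS^2ds\to0$, and \eqref{path} implies
\begin{equation}\label{path2}
\begin{split}
\|X_t^k-Z_t^n\|^2\le\zeta_n&+2\int_0^t\theta^{k,n}ds+\int_0^t\|\Sigma-F^n\|_\HS^2ds\\
&+2\int_0^t\la X^k-Z^n,(\Sigma-F^n)dW\ra .
\end{split}
\end{equation}
We use this inequality twice. First, weak convergence and Lemma \ref{mosco}(i) give $\limsup_k\EE\int_0^t\theta^{k,n}ds\le0$. Thus $\limsup_k\EE\|X_t^k-Z_t^n\|^2\le\kappa_n$ for every $t$. These expectations are bounded in $k$ and $t$, so
\[
\limsup_{k\to\infty}\EE\int_0^T\|X^k-Z^n\|^2ds\le T\kappa_n .
\]
Since $Z^n\to V$, it follows that $X^k\to V$ strongly in $\cL(H)$.

Second, strong convergence and Lemma \ref{mosco}(ii) give $\EE\int_0^T(\theta^{k,n})^+ds\to0$ as $k\to\infty$. Lemma \ref{bdg}, applied to \eqref{path2} with $\zeta=\zeta_n+2\int_0^T(\theta^{k,n})^+ds$, yields
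\[
\limsup_{k\to\infty}\EE\sup_{t\le T}\|X_t^k-Z_t^n\|^2\le C\kappa_n .
\]
Hence $(X^k)$ is a Cauchy sequence in $\cX$. Its limit $X$ equals $V$ a.e.

\textbf{(SVI)} Take expectations in \eqref{path} and let $k\to\infty$, using Lemma \ref{mosco}(i). This shows that $X$ is an SVI solution. By uniqueness, $X$ does not depend on the subsequence, so $X^\lambda\to X$ in $\cX$.

\textbf{(General coefficients)} For $Y\in\cX$, let $\Lambda_\lambda Y$ solve \eqref{yos} with the coefficients frozen at $f(t,Y_t)$ and $B(t,Y_t)$. Let $\Lambda Y=\lim_{\lambda\downarrow0}\Lambda_\lambda Y$ be the corresponding SVI solution. By It\^o's formula, the monotonicity of $\nabla\varphi_\lambda$ and Lemma \ref{bdg},
\[
\EE\sup_{s\le t}\|(\Lambda_\lambda Y)_s-(\Lambda_\lambda Y')_s\|^2\le C\int_0^t\EE\|Y_s-Y_s'\|^2ds,
\]
with $C$ independent of $\lambda$. Equip $\cX$ with the equivalent norm given by $\|Y\|_*^2:=\sup_te^{-4Ct}\,\EE\sup_{s\le t}\|Y_s\|^2$. Then all $\Lambda_\lambda$, and hence $\Lambda$, have Lipschitz constant at most $\frac12$. The fixed point $X$ of $\Lambda$ is an SVI solution to \eqref{abs}. The fixed point of $\Lambda_\lambda$ is $X^\lambda$, and
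\[
\|X^\lambda-X\|_*\le2\|\Lambda_\lambda X-\Lambda X\|_*\longrightarrow0 .
\]
Finally, monotonicity, Lemma \ref{bdg} and Gronwall's lemma give \eqref{lip} for the solutions to \eqref{yos}, uniformly in $\lambda$. The estimate passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{absthm} with Proposition \ref{en1}(i) and (iii).
\end{proof}

In the rest of this section, $H=\Fes$, $f=0$, $\varphi$ is given by \eqref{energy}, and (T), (A1), (A2) hold.

\begin{lemma}\label{L2}
Assume {\rm(N)} and $\EE|x_0|_2^2<\infty$. Then \eqref{yos} holds as an equation in $S$, and $\sup_{t\le T}\EE|X_t^\lambda|_2^2\le(\EE|x_0|_2^2+C_2T)e^{C_2T}$.
\end{lemma}

\begin{proof}
The drift in \eqref{yos} is $\lambda^{-1}(J_\lambda v-v)$. By Proposition \ref{en2}(i) and (N), the coefficients map $S$ into $S$ and into $L_2(U,S)$, with linear growth. Measurability in $H$ and in $S$ agree for $S$-valued maps, by Pettis' theorem. So, for fixed $\lambda$, the Picard iterates $Y^j$ for \eqref{yos} satisfy $\sup_{j,t}\EE\|Y_t^j\|_S^2<\infty$. They converge to $X^\lambda$ in $\cX$. Since $|\cdot|_2$ is l.s.c., Fatou's lemma gives $\sup_t\EE\|X_t^\lambda\|_S^2<\infty$, and \eqref{yos} holds in $S$.

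Proposition \ref{en2}(i) also gives $\int(J_\lambda v-v)v\,d\mu\le0$ for $v\in S$. By It\^o's formula, $\EE|X_t^\lambda|_2^2\le\EE|x_0|_2^2+C_2\int_0^t(1+\EE|X_s^\lambda|_2^2)ds$. Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restricted}]
By (Q), $\psi$ is finite, so the SVI solution $X$ exists for every $x_0$. Moreover, $\varphi(v)\le C(1+|v|_2^2)$ on $S$. Let $\widetilde X$ be a restricted SVI solution starting from $x_0$, with constant $\widetilde C$. Let $y_0\in L^2(\Omega,\mathscr F_0;S)$, and let $Y^\lambda$ solve \eqref{yos} with initial value $y_0$.

By Lemma \ref{L2}, $Z=Y^\lambda$ is admissible in Definition \ref{svi}(b), with $G=-\nabla\varphi_\lambda(Y^\lambda)$. By \eqref{sub} and \eqref{order}, $-\la G,\widetilde X-Y^\lambda\ra\le\varphi(\widetilde X)-\varphi(J_\lambda Y^\lambda)$. Therefore
\begin{equation}\label{res}
\begin{split}
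\EE\|\widetilde X_t-Y_t^\lambda\|^2\le\EE\|x_0-y_0\|^2&+2\EE\int_0^t\big(\varphi(Y^\lambda)-\varphi(J_\lambda Y^\lambda)\big)ds\\
&+\widetilde C\,\EE\int_0^t\|\widetilde X-Y^\lambda\|^2ds .
\end{split}
\end{equation}
By variation of constants, $Y^\lambda=\bar Y+N$ with
\[
\bar Y_t:=e^{-t/\lambda}y_0+\frac1\lambda\int_0^te^{-(t-s)/\lambda}J_\lambda Y_s^\lambda ds,\qquad N_t:=\int_0^te^{-(t-s)/\lambda}B(s,Y_s^\lambda)dW_s .
\]
By (N) and Lemma \ref{L2}, $\EE|N_t|_2^2\le C\lambda$ and $\EE|\bar Y_t|_2^2\le C$, where $C$ depends on $y_0$ but not on $\lambda$ or $t$. Convexity gives
\[
\EE\varphi(Y_t^\lambda)\le(1-\sqrt\lambda)\,\EE\varphi(\bar Y_t)+\sqrt\lambda\,\EE\varphi\big(\bar Y_t+\lambda^{-1/2}N_t\big)\le\EE\varphi(\bar Y_t)+C\sqrt\lambda .
\]
As in \eqref{jensen}, $\int_0^t\varphi(\bar Y)ds\le\lambda\varphi(y_0)+\int_0^t\varphi(J_\lambda Y^\lambda)ds$. So the second term on the right of \eqref{res} is at most $C\sqrt\lambda$.

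Let $\lambda\downarrow0$ and then $y_0\to x_0$ in $L^2(\Omega;\Fes)$. By Theorem \ref{absthm}, we obtain $\EE\|\widetilde X_t-X_t\|^2\le\widetilde C\,\EE\int_0^t\|\widetilde X-X\|^2ds$. Hence $\widetilde X=X$. The last assertion follows from Remark \ref{compare} and \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strongthm}]
\textbf{(Regularity)} The SVI solution $X$ is a function $dt\otimes\PP$-a.e. In case (a) this is Proposition \ref{en2}(iii). In case (b) it follows from Lemma \ref{L2} and the lower semicontinuity of $|\cdot|_2$. Hence $\varphi(X)=\int\psi(X)d\mu$ a.e.

\textbf{(Convergence)} We use weak compactness in $L^1$, as in \cite{BDR}. Define $u^\lambda\in\cL(\Fe)$ by $\bar Lu^\lambda=-\nabla\varphi_\lambda(X^\lambda)$. By \eqref{sub} and \eqref{riesz},
\[
\la\nabla\varphi_\lambda(X^\lambda),X^\lambda\ra\ge\varphi_\lambda(X^\lambda)+v(u^\lambda)-\varphi(v)\qquad\text{for all }v\in\Fes .
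\]
Take the supremum over $v$, using Proposition \ref{en1}(i). It\^o's formula then gives
\begin{equation}\label{enlam}
\EE\|X_t^\lambda\|^2+2\EE\int_0^t\big(\varphi_\lambda(X^\lambda)+I(u^\lambda)\big)ds\le\EE\|x_0\|^2+\EE\int_0^t\|B(X^\lambda)\|_\HS^2ds .
\end{equation}
Since $\psi^*$ is superlinear, Lemma \ref{dp} gives a sequence $\lambda\to0$ along which $u^\lambda$ converges weakly in $L^1(gm)$ to some $\eta$. For each $t$,
\[
\int_0^tu^\lambda ds=\bar L^{-1}\Big(X_t^\lambda-x_0-\int_0^tB(X^\lambda)dW\Big).
\]
The left side converges weakly in $L^1(\PP\otimes g\mu)$ to $\int_0^t\eta\,ds$. The right side converges in $L^2(\Omega;C([0,T];\Fe))$. Both limits have continuous paths in $L^1(g\mu)$, so they are indistinguishable. This proves that $\int_0^\cdot\eta\,ds\in C([0,T];\Fe)$ a.s.\ and that \eqref{strongeq} holds.

\textbf{(Identification)} Pass to the limit in \eqref{enlam} by Lemmas \ref{dp} and \ref{mosco}(i), and then apply Lemma \ref{ito}. This gives
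\begin{align*}
\EE\|X_t\|^2+2\int_{Q_t}\big(\psi(X)+\psi^*(\eta)\big)dm&\le\EE\|x_0\|^2+\EE\int_0^t\|B(X)\|_\HS^2ds\\
&\le\EE\|X_t\|^2+2\int_{Q_t}\eta X\,dm .
\end{align*}
By Young's inequality, $\eta X\le\psi(X)+\psi^*(\eta)$. So equality holds $m$-a.e., which means that $\eta\in\beta(X)$. It also follows that $\eta X\in L^1(m)$ and that \eqref{enid} holds.

\textbf{(Uniqueness)} Let $(Y,\eta')$ be a strong solution starting from $x_0$ that satisfies \eqref{enid} with ``$\le$''. Put $V:=\frac12(X+Y)$ and $\bar\eta:=\frac12(\eta+\eta')$. Then $\bar\eta V\le\psi(V)+\psi^*(\bar\eta)\le\frac12(\eta X+\eta'Y)$. Lemma \ref{ito}, applied to $(V,\bar\eta)$, gives
\[
\EE\|V_t\|^2+\int_{Q_t}(\eta X+\eta'Y)dm\ge\EE\|x_0\|^2+\EE\int_0^t\big\|\tfrac12(B(X)+B(Y))\big\|_\HS^2ds .
\]
Subtract this from the average of the energy inequalities for $X$ and $Y$. The parallelogram law yields $\EE\|X_t-Y_t\|^2\le\EE\int_0^t\|B(X)-B(Y)\|_\HS^2ds$, and $X=Y$ by Gronwall's lemma.
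\end{proof}

\section{Applications}\label{appl}

Assumptions (T), (A1) and (A2) involve no compatibility condition between $L$ and $\beta$. So each operator below may be combined with each nonlinearity.

\begin{example}[Operators]
(i) Let $\mu$ be the standard Gaussian measure on $\R^d$, or the Wiener measure. Let $L=L_{OU}-1$, where $L_{OU}$ is the Ornstein--Uhlenbeck operator. Then $\cE(u,u)\ge|u|_2^2\ge|u|_1^2$, so (T) holds with $g=1$. Condition \eqref{ultra} fails. Indeed, by duality it would force all eigenfunctions of $L$ to be bounded, whereas linear functions are eigenfunctions.

(ii) Let $E=\R^d$ with Lebesgue measure, and let $L$ generate a symmetric L\'evy process with symbol $\phi$. Then (T) holds if $1/\phi$ is locally integrable \cite[Example 1.5.2]{FOT}. This includes $L=-(-\Delta)^{\alpha/2}$ on the whole space, for $0<\alpha\le2$ and $\alpha<d$.
\end{example}

\begin{example}[Self-organized criticality]
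The Zhang model corresponds to $\psi(r)=\frac12(r^+)^2+r^+$; see \cite[Example 3.4]{GRW}. This potential vanishes on the negative half-line and so is not superlinear. Neither are the potentials $r^+$ and $|r|$ of the Bak--Tang--Wiesenfeld model and of sign fast diffusion. Theorem \ref{main} applies to all three, for every initial value. Under (N), Theorem \ref{restricted} applies if $\mu(E)<\infty$, and Theorem \ref{strongthm} applies if $\EE|x_0|_2^2<\infty$.
\end{example}

\begin{example}[Fast or asymmetric growth]
Let $\beta(r)=e^r$ for $r>0$, $\beta(0)=[0,1]$, and $\beta(r)=r$ for $r<0$. This graph violates the growth conditions of \cite{GRW,RRW,RWX} and the symmetry condition of \cite{BDR}. Theorem \ref{strongthm}(a) gives a strong solution for every initial value and every $B$ satisfying (A2). For instance, $B$ may be any constant in $L_2(U,\Fes)$.
\end{example}

\begin{example}[Constraints]
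Let $\psi(r)=r^2/2$ on $[0,1]$ and $\psi=\infty$ elsewhere. Then \eqref{eq} is a linear diffusion constrained to $0\le X\le1$. Saturation constraints of this kind are mentioned in \cite[Section 2]{BDR} as a case outside the theory developed there. Theorem \ref{main} applies, although the noise need not vanish at the barriers or even be function-valued.
\end{example}

\section{Appendix}\label{app}

\subsection{Moreau--Yosida approximation}\label{my}
Let $\varphi:H\to[0,\infty]$ be convex and l.s.c.\ with $\varphi(0)=0$. Set
\[
\varphi_\lambda(v):=\min_{w\in H}\Big\{\varphi(w)+\frac{\|v-w\|^2}{2\lambda}\Big\},
\]
and let $J_\lambda v$ be the minimizer. We recall the following facts from \cite[Chapter II]{Br73}. The map $J_\lambda$ is $1$-Lipschitz, $J_\lambda0=0$, and $J_\lambda v\to v$ as $\lambda\downarrow0$ for $v\in\overline{D(\varphi)}$. The function $\varphi_\lambda$ is convex and differentiable. Its gradient $\nabla\varphi_\lambda(v)=\lambda^{-1}(v-J_\lambda v)$ belongs to $\partial\varphi(J_\lambda v)$, and it is monotone and $\lambda^{-1}$-Lipschitz. Moreover,
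\begin{equation}\label{order}
\varphi(J_\lambda v)\le\varphi_\lambda(v)\le\frac{\|v\|^2}{2\lambda},\qquad\varphi_\lambda(v)\uparrow\varphi(v)\ \text{ as }\lambda\downarrow0 .
\end{equation}
In particular,
\begin{equation}\label{sub}
\la\nabla\varphi_\lambda(v),w-v\ra\le\varphi(w)-\varphi_\lambda(v),\qquad v,w\in H .
\end{equation}

\begin{lemma}\label{mosco}
Let $\lambda_k\to0$.

{\rm(i)} If $V^k\to V$ weakly in $\cL(H)$, then for all $t$,
\[
\EE\int_0^t\varphi(V)ds\le\liminf_{k\to\infty}\EE\int_0^t\varphi_{\lambda_k}(V^k)ds .
\]

{\rm(ii)} If $V^k\to V$ strongly in $\cL(H)$ and $\EE\int_0^T\varphi(V)ds<\infty$, then
\[
\EE\int_0^T\big(\varphi(V)-\varphi_{\lambda_k}(V^k)\big)^+ds\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Fix $\lambda$, so that $\varphi_{\lambda_k}\ge\varphi_\lambda$ for large $k$. We have $|\varphi_\lambda(v)-\varphi_\lambda(w)|\le\lambda^{-1}(\|v\|+\|w\|)\|v-w\|$. Hence $V\mapsto\varphi_\lambda(V)$ is continuous from $\cL(H)$ to $L^1([0,T]\times\Omega)$, and the convex functional $\EE\int_0^t\varphi_\lambda(\cdot)ds$ is weakly l.s.c. So the lower limit in (i) is at least $\EE\int_0^t\varphi_\lambda(V)ds$, and the upper limit of the expression in (ii) is at most $\EE\int_0^T(\varphi(V)-\varphi_\lambda(V))ds$. Now let $\lambda\downarrow0$.
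\end{proof}

\subsection{The energy functional on \texorpdfstring{$\Fes$}{Fe*}}
We assume (T) and (A1). The second part of the next lemma is a version of a theorem of Brezis and Browder \cite{BB}, proved by their truncation method.

\begin{lemma}\label{trunc}
Let $u\in\Fe$.

{\rm(i)} There are $u_n\in\cC$, pointwise between $0$ and $u$, such that $u_n\to u$ a.e.\ and weakly in $\Fe$.

{\rm(ii)} If $v\in\Fes$ is a function and $(uv)^+\in L^1$, then $uv\in L^1$ and $v(u)=\int uv\,d\mu$.
\end{lemma}

\begin{proof}
(i) Take $w_n\in\cC$ with $w_n\to u$ in $\Fe$ and a.e., and put $u_n:=(w_n^+\wedge u^+)-(w_n^-\wedge u^-)$. Lattice operations can be expressed through absolute values, so $(u_n)$ is bounded in $\Fe$. Since $|u_n|\le|w_n|$, we have $u_n\in\cC$. Also $u_n\to u$ a.e., and in $L^1(g\mu)$ by dominated convergence. Weak convergence follows because $\cG$ is dense in $\Fes$.

(ii) We have $(u_nv)^\pm\le(uv)^\pm$, so Fatou's lemma gives $\int(u_nv)^\pm d\mu\to\int(uv)^\pm d\mu$. The claim follows from $\int u_nv\,d\mu=v(u_n)\to v(u)$.
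\end{proof}

We record two facts about \eqref{energy}. First, $\psi^*(u_n)\le\psi^*(u)$ in Lemma \ref{trunc}(i), and therefore
\begin{equation}\label{supC}
\varphi(v)=\sup_{u\in\cC}\{v(u)-I(u)\}.
\end{equation}
Second, as in \cite[Proposition 5.3]{GRW}, Jensen's inequality holds for $P_t$:
\begin{equation}\label{Pjensen}
I(P_tk)\le I(k),\qquad k\in L^1\cap L^\infty .
\end{equation}
Indeed, write $\psi^*(r)=\sup_{i\in\mathbb N}(c_ir-b_i)$ with $b_i\ge0$. If $I(k)<\infty$, then $c_iP_tk-b_i\le P_t(c_ik-b_i)\le P_t(\psi^*(k))$. Take the supremum over $i$ and integrate.

\begin{proposition}\label{en1}
{\rm(i)} $\varphi$ is convex and l.s.c., $\varphi\ge0=\varphi(0)$, and $\sup_{v\in\Fes}\{v(u)-\varphi(v)\}=I(u)$ for all $u\in\Fe$.

{\rm(ii)} If $v\in\Fes$ is a function, then $\varphi(v)=\int\psi(v)d\mu$.

{\rm(iii)} The linear span of $D(\varphi)$ is dense in $\Fes$. If $\psi$ is finite, then $D(\varphi)$ is dense.
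\end{proposition}

\begin{proof}
(i) The functional $I$ is convex, $I\ge0=I(0)$, and $I$ is l.s.c.\ on $\Fe$ by Fatou's lemma. Since $\varphi$ is its conjugate, the claims follow from the Fenchel--Moreau theorem.

(ii) The inequality ``$\le$'' follows from \eqref{supC} and Young's inequality. For the converse, take $u=P_tk$ in \eqref{energy} and let $t\downarrow0$. By \eqref{recover} and \eqref{Pjensen},
\[
\varphi(v)\ge\int\big(vk-\psi^*(k)\big)d\mu,\qquad k\in L^1\cap L^\infty .
\]
Choose $s_1=0,s_2,\dots$ with $\psi(r)=\sup_i(s_ir-\psi^*(s_i))$ for all $r$, and choose sets $E_n\uparrow E$ of finite measure. On $E_n$, let $k$ be the first maximizer of $sv-\psi^*(s)$ over $s\in\{s_1,\dots,s_n\}$. Put $k=0$ elsewhere. As $n\to\infty$, the integrands are non-negative and increase to $\psi(v)$.

(iii) By convexity, $\psi(r_0g1_A)\le g\psi(r_0)$. So $r_0g1_A\in D(\varphi)$ for all $A\in\mathcal B$, and these elements span a dense subspace. If $\psi$ is finite, then $\psi(gk)\le g\psi(k)$ shows that $\cG\subset D(\varphi)$.
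\end{proof}

Part (ii) of the next proposition was proved in \cite[Proposition 5.3]{GRW}, with weak convergence, under \eqref{ultra}. We regularize with the nonlinear resolvent in place of $P_t$. Part (i) is an instance of a criterion of Brezis \cite[Th\'eor\`eme 4.4]{Br73}.

\begin{proposition}\label{en2}
{\rm(i)} $|J_\lambda v|_2\le|v|_2$ for all $v\in S$ and all $\lambda$.

{\rm(ii)} For every $v\in D(\varphi)$ there are $v_n\in S$ with $v_n\to v$ in $\Fes$ and $\varphi(v_n)\to\varphi(v)$.

{\rm(iii)} If $\psi$ is superlinear, then every $v\in D(\varphi)$ is a function.
\end{proposition}

\begin{proof}
(i) Let $w=J_\lambda v$. By \eqref{supC} and \eqref{Pjensen},
\[
\varphi(P_tw)\le\sup_{u\in\cC}\{w(P_tu)-I(P_tu)\}\le\varphi(w).
\]
Since $v-w\in\lambda\partial\varphi(w)$, it follows that $\la v-w,P_tw-w\ra\le0$. That is, $q_t(w,w)\le q_t(v,w)$. By the Cauchy--Schwarz inequality, $q_t(w,w)\le q_t(v,v)$. Now use \eqref{qt}.

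(ii) Choose $w_n\in S$ with $\|w_n-v\|\le1/n$, and put $v_n:=J_{1/n}w_n$. Then $v_n\in S$ by (i). By minimality,
\[
\varphi(v_n)+\frac n2\|v_n-w_n\|^2\le\varphi(v)+\frac1{2n}.
\]
So $v_n\to v$, and $\varphi(v_n)\to\varphi(v)$ by lower semicontinuity.

(iii) The sequence in (ii) satisfies $\int\psi(v_n)d\mu\le C$. By Lemma \ref{dp}, we may assume that $v_n\to\tilde v$ weakly in $L^1(g\mu)$, where $\int\psi(\tilde v)d\mu\le C$. Put $\sigma(R):=\sup_{|r|>R}|r|/\psi(r)$, which tends to $0$ as $R\to\infty$. For $w\in\{\tilde v,v_1,v_2,\dots\}$ we have $\int_{\{|w|>R\}}|w|d\mu\le C\sigma(R)$. In particular, $\tilde v\in L^1+L^\infty$.

Let $u\in\cC$ and $A_j:=\{|u|>jg\}$. Then
\[
\int_{A_j}|wu|\,d\mu\le R\int_{A_j}|u|\,d\mu+C\sigma(R)|u|_\infty ,
\]
so the left side tends to $0$ as $j\to\infty$, uniformly in $w$. Outside $A_j$ the function $u/g$ is bounded, and weak convergence applies. Hence $v(u)=\lim_n\int v_nu\,d\mu=\int\tilde vu\,d\mu$.
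\end{proof}

\subsection{Comparison of the notions of solution}
The passage from SVI solutions to strong solutions needs only one half of It\^o's formula. That half requires no symmetry of $\psi$. We compute the quadratic variation by regularization, as in \cite{RV}.

\begin{lemma}\label{ito}
Assume {\rm(T)} and {\rm(A1)} with $\psi$ finite. Let $X\in\cX$ be a function $dt\otimes\PP$-a.e., let $\Sigma\in\cL(\HS)$, and let $\eta$ be measurable on $Q_T$, with $\psi(X),\psi^*(\eta)\in L^1(m)$. Suppose that, a.s.\ for all $t$, we have $\int_0^t\eta\,ds\in\Fe$ and $X_t=X_0+\bar L\int_0^t\eta\,ds+\int_0^t\Sigma\,dW$. Then, for all $t\in[0,T]$,
\[
\EE\|X_t\|^2+2\int_{Q_t}\eta X\,dm\ge\EE\|X_0\|^2+\EE\int_0^t\|\Sigma\|_\HS^2ds .
\]
\end{lemma}

\begin{proof}
The integral of $\eta X$ is defined in $[-\infty,\infty)$ by Young's inequality. Fix $t>0$. For $0<h<t$ and a function $y$ of time, write $[y]_s^h:=h^{-1}\int_s^{s+h}y_rdr$. Expand $\|X_{s+h}\|^2$ around $X_s$, and use \eqref{riesz} and the martingale property. After integration in $s$, we get
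\begin{equation}\label{disc}
\begin{split}
\frac1h\int_0^{t-h}\big(\EE\|X_{s+h}\|^2-\EE\|X_s\|^2\big)ds&+2\EE\int_0^{t-h}X_s([\eta]_s^h)ds\\
&=\frac1h\EE\int_0^{t-h}\|X_{s+h}-X_s\|^2ds .
\end{split}
\end{equation}
We let $h\downarrow0$ along a sequence. The first term tends to $\EE\|X_t\|^2-\EE\|X_0\|^2$.

For the second term, Young's inequality gives
\[
D_s^h:=\psi(X_s)+[\psi^*(\eta)]_s^h-X_s[\eta]_s^h\ge0 .
\]
So Lemma \ref{trunc}(ii) shows that $X_s([\eta]_s^h)=\int X_s[\eta]_s^hd\mu$ for a.e.\ $(s,\omega)$. Therefore
\[
\EE\int_0^{t-h}X_s([\eta]_s^h)ds\le\int_{Q_t}\big(\psi(X)+\psi^*(\eta)\big)dm-\int_{Q_{t-h}}D^hdm .
\]
By Lebesgue's differentiation theorem, $D^h\to\psi(X)+\psi^*(\eta)-\eta X$ $m$-a.e. By Fatou's lemma, the upper limit of the left side is at most $\int_{Q_t}\eta X\,dm$.

For the right side of \eqref{disc}, choose an orthonormal basis $(e_i)$ of $\Fes$ inside the dense subspace $\cG$. Since $g\eta\in L^1(m)$, the process
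\[
x_s^i:=\la X_s,e_i\ra=x_0^i-\int_0^s\!\!\int_E\eta\,e_i\,d\mu\,dr+\int_0^s\la e_i,\Sigma dW\ra
\]
is a continuous real semimartingale. We have
\[
\frac1h\int_0^{t-h}(x_{s+h}^i-x_s^i)^2ds=\int_0^1\sum_{j\ge0:\,(\theta+j+1)h\le t}\big(x^i_{(\theta+j+1)h}-x^i_{(\theta+j)h}\big)^2d\theta .
\]
For each $\theta$, the sum converges in probability to the quadratic variation $\int_0^t\|\Sigma^*e_i\|_U^2ds$. Apply Fatou's lemma in $\omega$, $\theta$ and $i$. It shows that the lower limit of the right side of \eqref{disc} is at least $\EE\int_0^t\|\Sigma\|_\HS^2ds$.
\end{proof}

Finally, we show that Theorem \ref{restricted} fails if either (Q) or (N) is omitted. The exponent $2$ in (Q) cannot be replaced by any $p>2$.

\begin{example}\label{counter}
Let $E=(0,1)$ with Lebesgue measure, and let $Lu=-au$ with a measurable function $a\ge1$. Then (T) holds and $\Fes=L^2(a^{-1}dx)$. Let $U=\R$, $B\equiv b\in\Fes$ and $x_0=0$.

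Let $Z$ be admissible in Definition \ref{svi}(b), and fix $t>0$. For a.e.\ $x$, $Z(x)$ is a real It\^o process with drift $G(x)$ and diffusion coefficient $b(x)$. Let $z(x)$ and $\gamma(x)$ be the norms of $Z(x)$ and $G(x)$ in $L^2([0,t]\times\Omega)$. For $\chi\in C_c^1(0,t)$ with integral one, It\^o's formula for $\chi Z(x)^2$ gives
\begin{equation}\label{cex}
b(x)^2=-\EE\int_0^t\big(\chi'Z(x)^2+2\chi Z(x)G(x)\big)ds\le Cz(x)\big(z(x)+\gamma(x)\big).
\end{equation}
Here $z\in L^2$ and $a^{-1/2}(z+\gamma)\in L^2$.

(i) Let $a=1$, $\psi(r)=|r|^p$ with $p>2$, and $b\in L^2\setminus L^{4p/(p+2)}$. Then (N) holds. If $\EE\int_0^t\varphi(Z)ds<\infty$, then $z\in L^p$. By \eqref{cex} and H\"older's inequality, $b^2\in L^{2p/(p+2)}$, which is false. So every admissible $Z$ has infinite energy on every interval $[0,t]$ with $t>0$.

(ii) Let $a(x)=x^{-2}$, $\psi(r)=r^2$ and $b(x)=1/x$. Then (Q) holds and $b\in\Fes$. By \eqref{cex}, $a^{-1/2}b^2=1/x$ would be integrable. So there is no admissible $Z$.

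In both cases, $X_t=ct1_E$ is a restricted SVI solution for every $c\in\R$. By Theorem \ref{main}, there is nevertheless exactly one SVI solution.
\end{example}

\end{document}
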